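# A one-lemma proof of Lück's dimension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück extended the von Neumann dimension to all modules over a finite von Neumann algebra and proved that the extension is additive, cofinal and continuous. We deduce his full theorem, including the structure results and uniqueness, from one elementary lemma: every submodule of $A^n$ lies between two direct summands of almost equal dimension. The lemma needs only spectral projections and normality of the trace. The rest is algebra.

## 1. The theorem and earlier proofs

Let $A$ be a finite von Neumann algebra with a faithful normal finite trace $\tau$. Modules are left modules in the algebraic sense, and "f.g." means finitely generated. Elements of $A^n$ are rows, and matrices act on them from the right. Put $\operatorname{Tr}a=\sum_i\tau(a_{ii})$.

A f.g. projective module $P$ is isomorphic to $A^nf$ for a projection $f=f^*=f^2\in M_n(A)$. Its classical dimension is $\dim P=\operatorname{Tr}f\ge 0$. This is well defined because $\operatorname{Tr}(ab)=\operatorname{Tr}(ba)$, and it is additive on direct sums. For an arbitrary module $M$, put
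$$d(M)=\sup\{\dim P: P\subset M\text{ f.g. projective}\}\in[0,\infty].$$

A *functional* on $M$ is an $A$-linear map $M\to A$. The *closure* $\overline K$ of a submodule $K\subset M$ is the common kernel of the functionals that vanish on $K$. For f.g. $M$, put $\mathbf TM=\overline{0}$ and $\mathbf PM=M/\mathbf TM$.

**Theorem 1** (Lück [L98, Theorem 0.6]).

1. Every f.g. submodule of a projective module is projective; that is, $A$ is semihereditary.
2. If $M$ is f.g. and $K\subset M$ is a submodule, then $M/\overline K$ is f.g. projective and $\overline K$ is a direct summand of $M$.
3. If $M$ is f.g., then $\mathbf PM$ is f.g. projective and $M\cong\mathbf PM\oplus\mathbf TM$.
4. The function $d$ has the following properties.
   - (a) *Continuity.* If $M$ is f.g. and $K\subset M$, then $d(K)=d(\overline K)$.
   - (b) *Cofinality.* If $M$ is a directed union of submodules $M_i$, then $d(M)=\sup_i d(M_i)$.
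   - (c) *Additivity.* For all modules $N\subset M$, we have $d(M)=d(N)+d(M/N)$.
   - (d) *Extension.* If $P$ is f.g. projective, then $d(P)=\dim P$.
   - (e) If $M$ is f.g., then $d(M)=\dim\mathbf PM$ and $d(\mathbf TM)=0$.
   - (f) Properties (a)–(d) determine $d$ uniquely.

### Earlier proofs

The simplest earlier proof known to me is Lück's [L98, §2]. It takes two results from [L97] as input:

- $A$ is semihereditary;
- f.g. projective modules and f.g. Hilbert $A$-modules form equivalent categories, and the equivalence preserves exactness and weak exactness.

Lück's book reorganizes the proof around two axioms, which it verifies using the same equivalence [L02, Theorems 6.5, 6.7 and 6.24]. Petersen adapts the method to semifinite traces [P, Appendix B].

Vaš proves a version for a class of Baer $*$-rings [V]. She verifies Lück's axioms using the regular ring and the dimension theory in [B], and then applies his argument. Li extends Sylvester rank functions over arbitrary rings [Li]. That construction is more general and considerably longer, and it does not give parts 1–3.

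### What is new

The new contribution is the proof, which changes the way a submodule $K\subset A^n$ is approximated.

Lück exhausts $K$ by its f.g. submodules. These need not be direct summands of $A^n$. He therefore needs semiheredity to know that they have a dimension. He then uses Hilbert completions and polar decomposition to compute it.

We approximate $K$ by direct summands of $A^n$, whose dimensions are traces by definition. The effect is as follows.

| Ingredient | In [L98] | Here |
|---|---|---|
| Equivalence with Hilbert modules | quoted and used | not used |
| Semiheredity | quoted and needed at the outset | two-line corollary |
| Polar decomposition | used | not used |
| Part 2 and Continuity | proved for projective modules, then in general | proved once |
| Additivity | uses Extension and cases of part 2 and Continuity | direct from the lemma |

The lemma itself is known within the finished theory; see [L02, Exercise 6.3] and [S, Lemma 2.3]. The spectral cutoff in its proof is classical. The point is that the lemma can be proved first and then gives everything else. From Lück's proof I keep the formal arguments for Cofinality, uniqueness and the easy half of Additivity, and the idea of intersecting with $N$ in the other half.

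Sections 2 and 3 contain the complete proof. Section 4 is a supplement.

## 2. The lemma

Let $A$ act on a Hilbert space $H$, so that matrices over $A$ are operators between powers of $H$. We use two textbook facts about the von Neumann algebra $M_n(A)$; see [T].

- **Spectral theorem.** Bounded Borel functions of a positive $h\in M_n(A)$ lie in $M_n(A)$. The support $s(h)=1_{(0,\infty)}(h)$ has the same kernel as $h$. It is the supremum of the projections $1_{[\delta,\infty)}(h)$ for $\delta>0$.
- **Normality.** An upward directed family of projections $p_i\in M_n(A)$ has as its supremum a projection $p\in M_n(A)$, with $\ker p=\bigcap_i\ker p_i$ and $\operatorname{Tr}p=\sup_i\operatorname{Tr}p_i$.

The functionals on $A^n$ are the maps $x\mapsto xy$, where $y$ is a column. For a projection $p$, the submodule $A^np$ is the common kernel of the columns of $1-p$, so it equals its closure. For projections $e$ and $p$, the inclusion $A^ne\subset A^np$ is equivalent to $e\le p$.

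**Sandwich Lemma.** *Let $K\subset A^n$ be a submodule. Then $\overline K=A^np$ for a projection $p$. For every $\varepsilon>0$ there is a projection $e$ with*
$$A^ne\subset K\subset A^np,\qquad \operatorname{Tr}(p-e)<\varepsilon .$$

*Proof.* Let $I\subset M_n(A)$ be the left ideal of matrices whose rows lie in $K$, and let $I_+$ be its set of positive elements. Since $\ker(h+k)=\ker h\cap\ker k$ for positive $h$ and $k$, the supports $s(h)$, $h\in I_+$, are upward directed. Let $p$ be their supremum.

Each $h\in I_+$ has its rows in $K$. Each $x\in K$ has the same kernel as $x^*x\in I_+$. Hence, in $H^n$,
$$\ker p=\bigcap_{h\in I_+}\ker h=\bigcap_{x\in K}\ker x .$$
So a column $y$ satisfies $Ky=0$ exactly when $py=0$. Thus $K$ and $A^np$ have the same closure, namely $A^np$.

By normality, some $h\in I_+$ has $\operatorname{Tr}s(h)>\operatorname{Tr}p-\varepsilon$. By normality again, $e=1_{[\delta,\infty)}(h)$ satisfies $\operatorname{Tr}e>\operatorname{Tr}p-\varepsilon$ for some $\delta>0$. Let $\varphi(t)=1/t$ for $t\ge\delta$, and $\varphi(t)=0$ otherwise. Then $e=\varphi(h)h\in I$, so $A^ne\subset K$. ∎

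## 3. Proof of Theorem 1

Throughout, $\varepsilon>0$ is arbitrary.

**Parts 2 and 3.** Choose a surjection $\pi\colon A^n\to M$ and apply the lemma to $L=\pi^{-1}(K)$. The functionals vanishing on $L$ are exactly the pullbacks of those vanishing on $K$. So $\pi^{-1}(\overline K)=\overline L=A^np$. Since $A^ne\subset L$, we obtain
$$M/\overline K\cong A^n(1-p),\qquad \overline K/K\ \text{ is a quotient of }\ A^n(p-e). \tag{1}$$
Thus $M/\overline K$ is f.g. projective, and $M\to M/\overline K$ splits. Part 3 is the case $K=0$.

**Part 1.** A f.g. submodule $M$ of a projective module embeds in a free module, where the coordinate functionals separate points. So $\mathbf TM=0$, and $M$ is projective by part 3.

**Cofinality.** Every f.g. submodule of $M$ lies in some $M_i$.

**Additivity.** Let $P'\subset N$ and $P''\subset M/N$ be f.g. projective. Lifting $P''$ to $M$ embeds $P'\oplus P''$ in $M$. Hence $d(N)+d(M/N)\le d(M)$.

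Conversely, let $P\subset M$ be f.g. projective. Identify $P$ with $A^nf$ and apply the lemma to $K=P\cap N$. Since $A^nf$ equals its closure, $p\le f$, and
$$P=A^ne\ \oplus\ A^n(p-e)\ \oplus\ A^n(f-p).$$
The first summand lies in $N$. The third meets $K\subset A^np$ trivially, so it embeds in $M/N$. Therefore $\dim P\le d(N)+\varepsilon+d(M/N)$, which gives the reverse inequality.

**Extension.** We must show that $\operatorname{Tr}f\le\operatorname{Tr}g$ whenever $A^mf$ embeds in $A^ng$. Write the embedding as $x\mapsto xa$, where $a=fag$. For $x\in A^m$, injectivity gives $xa=0\iff xf=0$. Taking adjoints, $a^*y=0\iff fy=0$ for every column $y$. So the submodule $A^na^*\subset A^m$ has closure $A^mf$.

The lemma gives a projection $e$ with rows in $A^na^*$ and $\operatorname{Tr}e>\operatorname{Tr}f-\varepsilon$. Write $e=ba^*$. Then $e=e^*=ab^*$. The map
$$A^ng\to A^me,\qquad z\mapsto zb^*e,$$
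sends $xa$ to $xe$, so it is onto. It splits because $A^me$ is projective. Hence $\operatorname{Tr}g\ge\operatorname{Tr}e>\operatorname{Tr}f-\varepsilon$.

**Continuity.** By (1), Additivity and Extension, $d(\overline K/K)\le\operatorname{Tr}(p-e)<\varepsilon$. So $d(\overline K/K)=0$, and $d(\overline K)=d(K)$ by Additivity.

**Parts 4(e) and 4(f).** Let $d'$ be any dimension function with properties (a)–(d), for instance $d$. For f.g. $M$, these properties give
$$d'(\mathbf TM)=d'(0)=0,\qquad d'(M)=d'(\mathbf TM)+d'(\mathbf PM)=\dim\mathbf PM .$$
This proves (e) and shows that $d'=d$ on f.g. modules. Every module is the directed union of its f.g. submodules, so $d'=d$ by Cofinality. ∎

## 4. Supplement: induction and amenable groups

Lück uses the equivalence with Hilbert modules again in the two theorems on which most of his applications rest. It can be removed there too.

### Induction

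The next result is [L98, Theorem 3.3] for inclusions of groups. The general form is in [S, Theorems 2.6 and 4.3].

**Theorem 2.** *Let $B$ be a von Neumann algebra with a faithful normal finite trace. Let $A\subset B$ be a von Neumann subalgebra with the same unit and the restricted trace. Then $B$ is a faithfully flat right $A$-module, and $d_B(B\otimes_AM)=d_A(M)$ for every $A$-module $M$.*

*Proof.* We use the equational criterion for flatness [La, Theorem 4.24]. Given a row $y$ over $B$ and a column $a$ over $A$ with $ya=0$, it suffices to find a matrix $c$ over $A$ with $y=yc$ and $ca=0$. The projection $c=1-s(aa^*)$ onto the orthogonal complement of the range of $a$ does this.

The trace-preserving conditional expectation $B\to A$ is an $A$-bimodule retraction [T, Proposition V.2.36]. So $M\to B\otimes_AM$ is injective, and the flatness is faithful.

If $M=A^n/K$, the lemma gives surjections
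$$A^n(1-e)\to M\to A^n(1-p).$$
They remain surjective after tensoring with $B$. So $d_A(M)$ and $d_B(B\otimes_AM)$ both lie in $[\operatorname{Tr}(1-p),\operatorname{Tr}(1-e)]$, an interval of length less than $\varepsilon$. They are therefore equal. Flatness and Cofinality extend the equality to all $M$. ∎

### Amenable groups

The counting argument below is that of Cheeger and Gromov [CG, Lemma 3.1], as adapted by Lück. We run it directly in $A^n$.

**Theorem 3** ([L98, Theorem 5.1]). *Let $\Gamma$ be an amenable group, and let $A=\mathcal N(\Gamma)$ be its von Neumann algebra with the standard trace. Then $d(\operatorname{Tor}^{\mathbb C\Gamma}_k(A,M))=0$ for every $\mathbb C\Gamma$-module $M$ and every $k\ge1$.*

*Proof.* Let $a=\sum_{s\in S}a_ss$, where $S\subset\Gamma$ is finite and the $a_s$ are complex $n\times m$ matrices. Let $Z=\{z\in A^n:za=0\}$, and let $K$ be the $A$-span of $Z\cap(\mathbb C\Gamma)^n$. We claim that $d(Z/K)=0$.

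The claim implies the theorem. Take a free resolution $C_*$ of $M$, and let $a$ describe the differential on finitely many basis elements of $C_k$. Then $Z$ consists of the cycles in $A\otimes_{\mathbb C\Gamma}C_k$ supported on those elements. Since $C_*$ is exact at $C_k$, the elements of $K$ are boundaries. So $\operatorname{Tor}_k$ is a directed union of quotients of modules $Z/K$, and Additivity and Cofinality apply.

To prove the claim, note that $Z$ equals its closure. By the lemma, $Z=A^ng$ and $\overline K=A^np$ with $p\le g$. Put $q=g-p$ and $W=A^nq\subset Z$. Theorem 1 gives $d(Z/K)=\operatorname{Tr}q$.

Give $A^n$ the inner product $\langle x,y\rangle=\tau(xy^*)$. Then $x\mapsto xq$ is the orthogonal projection onto $W$, and $W\perp K$. Write $w(\gamma)\in\mathbb C^n$ for the Fourier coefficients of $w\in A^n$. For finite nonempty $F\subset\Gamma$, put
$$w_F=\sum_{\gamma\in F}w(\gamma)\gamma,\qquad \partial F=\{t\in F:tSS^{-1}\not\subset F\}.$$
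The map $w\mapsto w_F$ is the orthogonal projection onto $\mathbb C[F]^n$.

Suppose that $w\in W$ vanishes on $\partial F$. The coefficient of $wa$ at $\gamma$ involves only the coefficients of $w$ on $\gamma S^{-1}$. This set either lies in $F$ or meets $F$ only inside $\partial F$. On it, $w_F$ therefore either agrees with $w$ or vanishes. Hence $w_Fa=0$, so $w_F\in K$, and $\|w_F\|^2=\langle w_F,w\rangle=0$.

It follows that $\{w_F:w\in W\}$ has complex dimension at most $n|\partial F|$. This space contains the image of the positive contraction $x\mapsto(xq)_F$ of $\mathbb C[F]^n$, whose trace is
$$\sum_{\gamma\in F}\sum_i\tau(\gamma q_{ii}\gamma^{-1})=|F|\operatorname{Tr}q .$$
The trace of a positive contraction is at most its rank, so $\operatorname{Tr}q\le n|\partial F|/|F|$. By Følner's criterion, the right side can be made arbitrarily small. ∎

## References

[B] S. K. Berberian, *Baer \*-Rings*, Springer, 1972.

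[CG] J. Cheeger and M. Gromov, $L_2$-cohomology and group cohomology, *Topology* 25 (1986), 189–215.

[La] T. Y. Lam, *Lectures on Modules and Rings*, Springer, 1999.

[Li] H. Li, Bivariant and extended Sylvester rank functions, arXiv:1901.07158.

[L97] W. Lück, Hilbert modules and modules over finite von Neumann algebras and applications to $L^2$-invariants, *Math. Ann.* 309 (1997), 247–285.

[L98] W. Lück, Dimension theory of arbitrary modules over finite von Neumann algebras and applications to $L^2$-Betti numbers, arXiv:dg-ga/9707011. Published in two parts in *J. Reine Angew. Math.* 495 and 496 (1998). Numbering follows the arXiv version.

[L02] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.

[P] H. D. Petersen, *$L^2$-Betti Numbers of Locally Compact Groups*, PhD thesis, University of Copenhagen, 2012; arXiv:1104.3294.

[S] R. Sauer, $L^2$-Betti numbers of discrete measured groupoids, *Internat. J. Algebra Comput.* 15 (2005), 1169–1188. Numbering follows arXiv:math/0312411.

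[T] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.

[V] L. Vaš, Dimension and torsion theories for a class of Baer \*-rings, *J. Algebra* 289 (2005), 614–639.
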